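\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Exact key rates for six-state QKD systems with threshold detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that the six-state protocol achieves the same asymptotic key rates with threshold detectors as with qubits, although its receiver admits no squash operator.
The result holds against coherent attacks, for every one-way or two-way classical post-processing, and without any monitoring of double clicks.
In particular, a bit error rate of 27.6\% can be tolerated with two-way communication, compared with 20\% for BB84, and the gap left by the earlier one-way analysis is closed.
We prove the same for the entanglement-based protocol, in which the source is untrusted and both parties use threshold detectors.
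We also show that the statement is false if the key is taken from a single basis.
\end{abstract}

\maketitle

\section{Introduction}
Quantum key distribution (QKD) lets two distant parties, Alice and Bob, agree on a key about which an eavesdropper, Eve, knows almost nothing.
Its security proofs are usually written for qubits, whereas practical receivers use threshold detectors, which do not resolve the photon number.
For BB84 \cite{BB84} and BBM92 \cite{BBM92}, this gap was closed by Tsurumaru and Tamaki \cite{TT08} and independently by Beaudry, Moroder and L\"utkenhaus \cite{BML08}.
They constructed a {\it squash operator}, a quantum channel that turns any pulse into a qubit without changing the statistics of either basis.
The qubit key rates of these protocols therefore hold with threshold detectors, up to the error rate of 20\% reached with two-way classical communication \cite{GL03,Chau02}.

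The six-state protocol \cite{Bruss98} has higher key rates, and with qubits it tolerates an error rate of 27.6\% \cite{Chau02}.
However, its receiver with active basis choice has no squash operator \cite{BML08}, and each known remedy has a cost.
A squash operator can be restored by adding noise to Bob's data \cite{Gitt14}.
The universal squash model \cite{FCL11} and the flag-state squasher \cite{Zhang21} apply widely, but their penalty depends on the observed rate of double clicks.
The work closest to ours is that of Kato and Tamaki \cite{KT10}, who used the error rate alone.
For plain one-way post-processing they recovered the qubit rate below about 11.5\% and obtained a threshold of 12.611\%, against 12.619\% for qubits.
They did not treat noisy preprocessing or two-way post-processing, and they left the entanglement-based protocol open.
For two-way post-processing based on the error rate alone, the best guarantee we know of is the 20\% inherited from BB84.

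In this paper we show that none of these costs is necessary.
Every classical post-processing of the six-state protocol achieves its qubit key rate when Bob, or both Alice and Bob, use threshold detectors.
This is optimal, since Eve is free to send single photons.

Our proof uses a squash operator that reproduces only the basis actually measured and that outputs a classical flag together with a qubit.
We show that the {\it mean square} of the coherence of this qubit is at least its value in the qubit protocol.
We then show that this one number controls Eve's uncertainty after any post-processing.

Several ingredients have precedents.
Comparing each photon number with a tangent to the qubit curve is the strategy of Ref.~\cite{KT10}, and giving up the exact reproduction of statistics was proposed in Ref.~\cite{FCL11}.
Our entropy comparison is a quantum counterpart of a classical fact: among binary-input symmetric channels of given $\chi^2$-capacity, the binary symmetric channel is the noisiest \cite{RP19}.
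Related orders on quantum channels are studied in Ref.~\cite{HRF22}.
Coherent attacks are handled with Azuma's inequality, as in Ref.~\cite{Boileau05}, and with the post-selection argument of Ref.~\cite{CKR09}.

Our assumptions on the devices are those of Ref.~\cite{TT08}.
Losses and dark counts are attributed to Eve, so that the detectors are ideal threshold detectors; in particular there is no efficiency mismatch.
The basis rotation acts identically on each photon, and a double click is replaced by a random bit.
In the prepare-and-measure protocol Alice emits single photons.
In the entanglement-based protocol nothing is assumed about the source.

We describe the model and state the main result in Sec.~\ref{sec:model}, and prove it by means of a virtual protocol in Sec.~\ref{sec:virtual}.
Section~\ref{sec:both} treats the entanglement-based protocol, Sec.~\ref{sec:single} gives an attack on key generation from a single basis, and Sec.~\ref{sec:conclusion} concludes.
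The properties of the squash operator are proved in the Appendix.

\section{Description of our model}\label{sec:model}

\subsection{Formulation of the measurements}
Let $\ket{0_\alpha},\ket{1_\alpha}$ be the eigenstates of the Pauli matrix $\sigma_\alpha$, $\alpha\in\{x,y,z\}$, and write $P(v):=\ket v\bra v$.
On the symmetric space of $N\ge1$ photons, define
\[
A_\alpha:=P(\ket{0_\alpha}^{\otimes N})-P(\ket{1_\alpha}^{\otimes N}).
\]
Then $\Pi_\alpha:=A_\alpha^2$ projects onto single clicks and $\Delta_\alpha:=1-\Pi_\alpha$ onto double clicks.
The bit $b$ is obtained with the POVM element $M_{\alpha,b}=[1+(-1)^bA_\alpha]/2$.

These measurements commute with the photon number.
We may therefore suppose that the photon numbers $N_A$ and $N_B$ are measured first, without changing the joint state of the outcomes and of Eve's system.
The prepare-and-measure protocol is the case $N_A=1$, in which Alice measures her half of $\ket{\Phi^+}$, where $\ket{\Phi^\pm}:=(\ket{0_z0_z}\pm\ket{1_z1_z})/\sqrt2$.
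Alice inverts her bit in the $y$ basis, so her observables are the transposes $A_\alpha^T$.
We put
\begin{equation}
W_\alpha:=A_\alpha^T\otimes A_\alpha,\qquad W:=W_x+W_y+W_z .
\end{equation}
The error rate $Q$, averaged over the bases, satisfies $1-2Q=\langle W\rangle/3$.

\subsection{Classical post-processing and the main result}
Each party chooses the basis uniformly at random.
After all signals have arrived, they announce the bases and keep the detected rounds in which the bases agree.
They apply a public random permutation to these rounds, and add a public random bit to both outcomes of each round.
They then disclose $n'=\lceil n^{3/4}\rceil$ rounds and abort unless the error rate in them is within $\delta$ of the expected value $Q$.

The next $n$ rounds are cut into blocks of a fixed length $L$.
On each block, Alice and Bob run a {\it block procedure} $\mathcal P$.
By this we mean an arbitrary finite interactive classical protocol, possibly with private randomness.
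It has a public transcript $T$ and outputs $U$ for Alice and $U'$ for Bob; a discarded block gives a dummy output.
Finally they perform error correction, verification and privacy amplification on the string of $U$'s.

With qubits and error rate $Q$, the standard attack is that Eve holds a purification $E$ of the Bell-diagonal state with weights $(1-\frac{3Q}2,\frac Q2,\frac Q2,\frac Q2)$.
The key rate per sifted bit is then \cite{DW05}
\begin{equation}
r_{\mathcal P}(Q)=\frac1L\left[H(U|TE^L)-H(U|TU')\right].
\label{eq:rate}
\end{equation}
In this attack Eve knows whether a round has an error.
Her states for Alice's two bit values are pure.
They are orthogonal if there is an error, and otherwise their overlap is
\[
\lambda_Q:=\frac{1-2Q}{1-Q}.
\]

\medskip
\noindent{\bf Theorem.}
{\it Let $0\le Q\le1/3$, let $\mathcal P$ be any block procedure, and let $0<r<r_{\mathcal P}(Q)$.
Suppose that Bob, or both parties, use threshold detectors.
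For sufficiently small $\delta$, the protocol produces $\lfloor rn\rfloor$ key bits, and its distance from an ideal protocol tends to zero as $n\to\infty$, uniformly over all attacks.
On a memoryless channel with error rate $Q$, the probability of aborting tends to zero.}
\medskip

Any key distillation protocol is itself a block procedure, so $\sup_{\mathcal P}r_{\mathcal P}(Q)$ is the largest rate possible against the qubit attack.
That attack is also available against threshold detectors, and for $1/3\le Q\le1/2$ its state is separable and yields no key.
Hence the optimal key rate at error rate $Q$ is the same for threshold detectors as for qubits.

The trivial procedure gives $1-H(1-\frac{3Q}2,\frac Q2,\frac Q2,\frac Q2)$, which is positive up to 12.619\% \cite{Lo01}.
Noisy preprocessing raises the threshold to 14.1\% \cite{KGR05}, and its combination with block codes to 14.59\% \cite{KR08}.
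Advantage distillation with a repetition code \cite{BA07} gives, per accepted block,
\[
(1-\epsilon_L)\Big[1-H_2\Big(\frac{1-\lambda_Q^L}2\Big)\Big]-H_2(\epsilon_L),
\]
where $\epsilon_L=Q^L/[Q^L+(1-Q)^L]$ and $H_2$ is the binary entropy.
This is positive for large $L$ when $\lambda_Q^2>Q/(1-Q)$, that is, when
\[
Q<\frac{5-\sqrt5}{10}\simeq27.6\%.
\]
A recent preprint \cite{Limits26} shows that no classical post-processing of the qubit six-state protocol gives a key beyond this value.
Together with that result, which our proof does not use, the Theorem determines the exact error threshold for threshold detectors.

\section{Virtual protocol}\label{sec:virtual}

\subsection{A squash operator with a flag}
Fix the photon numbers and the common basis $\alpha$ of a sifted round.
A {\it phase estimator} for $\alpha$ is a triple $(V,Z,Y)$.
Here $V$ is a linear map from $\mathcal H_A\otimes\mathcal H_B$ to a finite-dimensional space, and $Z$ and $Y$ are Hermitian operators on that space, such that
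\begin{gather}
Z^2=1,\qquad ZY=-YZ,\qquad\|Y\|\le1,\nonumber\\
V^\dagger\,\frac{1+(-1)^aZ}2\,V=M_{\alpha,a}^T\otimes M_{\alpha,a}\quad(a=0,1).
\label{eq:estimator}
\end{gather}

A phase estimator defines a squash operator $F_\alpha$, whose outputs are an error bit $e$, a flag $f\in[0,1]$ and a qubit $K$.
It begins with the instrument that has the Kraus operators $V$ and $(M^T_{\alpha,a}\otimes M_{\alpha,1-a})^{1/2}$, $a=0,1$, which is complete by Eq.~(\ref{eq:estimator}).
In the last two cases it sets $e=1$, $f=0$ and prepares $K$ in $\ket{a_z}$.
In the first case it sets $e=0$, measures $|Y|$, and calls the result $f$.
If $f>0$, then $Z$ and $Y/f$ are anticommuting Hermitian unitaries on the eigenspace found.
They are thus the operators $\sigma_z$ and $\sigma_x$ of a tensor factor, which is output as $K$.
If $f=0$, it measures $Z$ and prepares $K$ in the corresponding eigenstate of $\sigma_z$.

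Suppose that we measure $\sigma_z$ on $K$, call the result $a$, and put $b=a\oplus e$.
Since $|Y|$ commutes with $Z$, the pair $(a,b)$ has the POVM element $M_{\alpha,a}^T\otimes M_{\alpha,b}$ of the actual protocol.
The joint state of the sifted keys and of Eve's system is therefore unchanged.
It does no harm that $F_\alpha$ depends on the basis and acts on both parties, because it is applied only in the virtual protocol.

Suppose instead that we measure $\sigma_x$ on $K$, with result $\xi=\pm1$.
The mean of $2f\xi-f^2$ is then the expectation of $O_\alpha:=V^\dagger(2Y-Y^2)V$.
For a uniformly random basis, it is the expectation of
\[
S:=\tfrac13(O_x+O_y+O_z).
\]

The first property we need is the following.
{\it For every $\lambda\in[1/2,1]$ and all photon numbers, the phase estimators can be chosen so that}
\begin{equation}
S\ge\ell_\lambda(W/3),\quad \ell_\lambda(C):=2\lambda C-\lambda^2\,\frac{1+C}2 .
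\label{eq:main}
\end{equation}
For $N_A=1$ this is proved in Appendices \ref{app:lines}--\ref{app:six}, and the other cases are the subject of Sec.~\ref{sec:both}.
We use it with $\lambda=\lambda_Q$, which lies in $[1/2,1]$ and satisfies
\begin{equation}
\ell_{\lambda_Q}(1-2Q)=(1-Q)\lambda_Q^2 .
\label{eq:tangent}
\end{equation}

The second property concerns entropies.
For a distribution $q(e,f,\xi)$, let $\rho_q$ be the corresponding mixture of classical values $(e,f)$ and eigenstates of $\sigma_x$ on $K$, and give Eve a purification.
Once $a$ and $b$ have been read out, $a$ is uniform and independent of $(e,f)$.
Eve then knows $(e,f)$ and holds $\sum_\xi\xi^a\sqrt{q(\xi|e,f)}\ket\xi$.
The overlap of these two states is
\[
c_{ef}:=\sum_\xi\xi\,q(\xi|e,f).
\]
Let $\eta(q)$ be the value of $H(U|TE^L)$ for $L$ independent such rounds.
Let $\eta(Q,\lambda)$ be its value when the error probability is $Q$, $c_{0f}=\lambda$ and $c_{1f}=0$.
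This is a continuous function, and $\eta(Q,\lambda_Q)$ is the first term in Eq.~(\ref{eq:rate}).
In Appendix \ref{app:entropy} we show that, {\it for every block procedure, every $\lambda\in[0,1]$ and every $q$ with error probability $Q_q$,}
\begin{multline}
\sum_fq(0,f)\,c_{0f}^2\ge(1-Q_q)\lambda^2\\
\Longrightarrow\quad\eta(q)\ge\eta(Q_q,\lambda).
\label{eq:compare}
\end{multline}

\subsection{Security against coherent attacks}\label{sec:coherent}
We now derive the Theorem from Eqs.~(\ref{eq:main}) and (\ref{eq:compare}).
Detection does not depend on the basis.
Hence, given the set of sifted rounds, their bases are independent, uniform, and independent of the state prepared by Eve.
We apply $F_\alpha$ to each round and round $f$ down to a multiple of $\delta$.
This changes $2f\xi-f^2$ by at most $4\delta$, and it makes the set $\Omega$ of values of $(e,f,\xi)$ finite.

Consider the state of the registers $(e,f,K)$ of the $n$ key rounds, subnormalized by the probability of passing the test.
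The public bit flips act as random $\sigma_x$ operations on the qubits, so this state is diagonal in $\xi$.
It is thus a measure $p$ on $\Omega^n$, and $p$ is invariant under permutations.
Eve's system, together with all announcements so far, is an extension of this state.
We may therefore give her a purification instead.

The measure $p$ is obtained by squashing and measuring the rounds one after another.
By Eq.~(\ref{eq:main}), the bounded variable
\[
2f\xi-f^2-\ell_{\lambda_Q}(1-2e)
\]
has conditional mean at least $-4\delta$ in each round, whatever the earlier outcomes were.
Call an empirical distribution $q$ on $\Omega$ {\it good} if the mean of this variable under $q$ is at least $-5\delta$ and $|Q_q-Q|\le2\delta$.
By Azuma's inequality, and by Hoeffding's inequality for the random test sample, the strings that are not good have total weight $\epsilon_0=e^{-\Omega(n'\delta^2)}$ under $p$.
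Deleting them changes the purification by a vector of norm $\sqrt{\epsilon_0}$.

Recall that $f=0$ when $e=1$, and note that $c^2\ge2fc-f^2$.
For good $q$, Eq.~(\ref{eq:tangent}) then gives
\begin{align*}
\sum_fq(0,f)c_{0f}^2&\ge\ell_{\lambda_Q}(1-2Q_q)-5\delta\\
&\ge(1-Q_q)\lambda_Q^2-O(\delta).
\end{align*}
By Eq.~(\ref{eq:compare}) and continuity,
\begin{equation}
\eta(q)\ge\eta(Q,\lambda_Q)-\zeta(\delta)
\label{eq:good}
\end{equation}
for all good $q$, where $\zeta(\delta)\to0$ as $\delta\to0$.

There are at most $g_n:=(n+1)^{|\Omega|}$ empirical distributions.
The strings with empirical distribution $q$ have total probability at least $1/g_n$ under $q^{\otimes n}$, and both $p$ and $q^{\otimes n}$ are constant on them.
So the good part of $p$ is at most $g_n^2\bar\rho$, where $\bar\rho$ is the uniform mixture of the good $\rho_q^{\otimes n}$.
Its purification is consequently obtained from $g_n$ times a purifying vector of $\bar\rho$ by a contraction on Eve's side.
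The distance between the actual and the ideal key is therefore at most $g_n^2$ times its value for a purification of $\bar\rho$.

Such a purification consists of the purifying systems of the $n$ rounds and one register, of dimension at most $g_n$, that holds $q$.
We use the following standard facts on the smooth min-entropy $H^\epsilon_{\min}$ \cite{Renner05,TCR09}.
For $k$ independent copies of a state it is at least $kH(U|TE^L)-O(\sqrt{k\log(1/\epsilon)})$, with a constant that depends only on the alphabet of $U$.
For a mixture it is at least the smallest value among the components.
An additional register of dimension $g_n$ lowers it by at most $2\log g_n$, and a classical message by at most its length.
Two-universal hashing to $H_{\min}^\epsilon-2\log(1/\epsilon)$ bits gives an $O(\epsilon)$-secret key.

We take $\epsilon=2^{-\sqrt n}$, so that $g_n^2\epsilon\to0$.
For error correction, Alice sends $(n/L)[H(U|TU')+\delta]$ bits, which suffice on a memoryless channel with error rate $Q$.
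A verification hash of $\lceil\sqrt n\rceil$ bits ensures correctness under any attack.
By Eq.~(\ref{eq:good}), a secure key of length
\[
n\left[r_{\mathcal P}(Q)-(\zeta(\delta)+\delta)/L\right]-O(n^{3/4})
\]
remains.
Choosing $\delta$ small proves the Theorem.

\section{Entanglement-based protocol with two threshold receivers}\label{sec:both}
The argument of Sec.~\ref{sec:virtual} makes no assumption on the source.
To cover the entanglement-based protocol, we only need Eq.~(\ref{eq:main}) for all pairs $(N_A,N_B)$.
Two photons reduce to one (Appendix \ref{app:lines}), and the roles of the parties can be exchanged, so the new cases are $N_B\ge N_A\ge3$.

The idea is that when both parties have double clicks, their bits are private coin tosses.
Let a prime mark Bob's operators, and take
\begin{gather}
V=\sum_a\ket{a_z}\otimes(M^T_{\alpha,a}\otimes M_{\alpha,a})^{1/2},\nonumber\\
Z=\sigma_z\otimes1,\qquad Y=\sigma_x\otimes\Delta_\alpha\otimes\Delta'_\alpha .
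\label{eq:coin}
\end{gather}
The square root equals $1/2$ on the range of $\Delta_\alpha\otimes\Delta'_\alpha$, so $O_\alpha=\Delta_\alpha\otimes\Delta'_\alpha/2$.
With $R:=\sum_\alpha\Pi_\alpha$ and $\Gamma:=\sum_\alpha\Pi_\alpha\otimes\Pi_\alpha'$, we obtain
\begin{equation}
6S=3-R-R'+\Gamma,\qquad W\le\Gamma\le R'.
\label{eq:DD}
\end{equation}
Appendix \ref{app:geometry} shows that $R\le3/2$ for $N\ge3$ and $R\le5/4$ for $N\ge5$.
For $N_B\ge5$ it follows that
\begin{equation}
S\ge\frac1{24}+\frac W6,\qquad\frac W3\le\frac5{12},
\label{eq:DDlarge}
\end{equation}
which implies Eq.~(\ref{eq:main}) by Appendix \ref{app:lines}.
The remaining pairs $(3,3)$, $(3,4)$ and $(4,4)$ are treated in Appendix \ref{app:both}.

\section{Key generation from a single basis}\label{sec:single}
The average over the bases in Eq.~(\ref{eq:main}) is essential.
Suppose that the key is taken from the $z$ basis only, as in protocols with a strongly biased basis choice.
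Let $\ket{S_{j,k}}$ be the state with $j$ photons in $\ket{0_z}$ and $k$ photons in $\ket{1_z}$, and put
\[
\ket\chi:=(\ket{0_z}\ket{S_{2,1}}+\ket{1_z}\ket{S_{1,2}})/\sqrt2 .
\]
On the span of $\ket{S_{2,1}}$ and $\ket{S_{1,2}}$, the matrices of $A_x,A_y,A_z$ are $\frac34\sigma_x,\frac34\sigma_y,0$.
Let Eve prepare
\[
\Big(1-\frac{11Q}4\Big)P(\Phi^+)+\frac{3Q}4P(\Phi^-)+2Q\,P(\chi)
\]
and keep a purification.
Alice's marginal is maximally mixed, and the error rate is $Q$ in each of the three bases.
Eve's information $1-H(a|E)$ on Alice's $z$ bit is
\[
(1-2Q)H_2\Big(\frac{3Q}{4-8Q}\Big)=\frac34Q\log_2\frac1Q+O(Q),
\]
whereas the qubit analysis allows only
\[
Q+(1-Q)H_2\Big(\frac{Q}{2-2Q}\Big)=\frac12Q\log_2\frac1Q+O(Q).
\]
The first is larger for all sufficiently small $Q>0$.
At $Q=1\%$ the two values are $0.0635$ and $0.0553$.
Thus a protocol with a single key basis cannot use the qubit formula on the strength of its error rates alone.
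It needs further information, such as the double-click rate.

\section{Conclusion}\label{sec:conclusion}
We proved that every classical post-processing of the six-state protocol keeps its asymptotic qubit key rate when one or both parties use threshold detectors.
In particular, error rates up to 27.6\% can be tolerated.
An exact squash operator is thus not necessary for transferring all qubit key rates to threshold detectors.
It is enough to reproduce the measured basis and to bound the mean square of the flagged coherence.

The result requires that all three bases contribute equally to the key.
We have not optimized finite-size corrections or treated detectors of unequal efficiency.

\appendix
\section{Properties of our squash operator}
Here we prove Eqs.~(\ref{eq:compare}) and (\ref{eq:main}).
We write $J(u,v):=\ket u\bra v+\ket v\bra u$.
Decimals preceded by $\simeq$ are rounded values of the closed expressions displayed with them.

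\subsection{Comparison of Eve's entropies}\label{app:entropy}
Fix the error pattern of a block.
This fixes the joint distribution $\pi(a,u,t)$ of Alice's string, her output and the transcript.
Let Eve hold the product state $\ket{\phi_a}_E$, whose $j$th factor has overlap $c_j$ between the two values of $a_j$.
We claim that $H(U|TE)$ is a convex nondecreasing function of $c_j^2$ when the other overlaps are fixed.

The state of $UTE$ is purified by
\[
\sum_{a,u,t}\sqrt{\pi(a,u,t)}\,\ket u_U\ket t_T\ket{\phi_a}_E\ket{a,u,t}_X .
\]
Hence $H(U|TE)=-H(U|X)=D(\rho\|\rho')$, where $\rho=\rho_{UX}$ and $\rho'=1_U\otimes\rho_X$.
The matrix elements of $\rho$ between the strings $a$ and $a'$ carry the factor $\prod_{j:a_j\ne a'_j}c_j$.
So $\rho$ and $\rho'$ are affine in $c:=c_j\in[-1,1]$.
Changing the sign of $c$ conjugates both by the same unitary on $X$, so $D(\rho\|\rho')$ is even in $c$.
By mixing in a little of the maximally mixed state and using continuity, we may assume that $\rho>0$ on the whole interval.

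In natural units, the relative entropy has the representation \cite{LR99}
\[
D(\rho\|\rho')=\Tr v+\int_0^\infty\frac{\langle v,\mathcal M_s^{-1}v\rangle}{(1+s)^2}\,ds,
\]
where $v=\rho-\rho'$, $\mathcal M_s(B)=\rho'B+sB\rho$, and the inner product is the Hilbert--Schmidt one.
The first term does not depend on $c$.
For fixed $s$, both $v$ and $\mathcal M_s=\mathcal M^{(0)}+c\mathcal M^{(1)}$ are affine in $c$, and $\mathcal M_s>0$ for $|c|\le1$.
Diagonalizing $(\mathcal M^{(0)})^{-1/2}\mathcal M^{(1)}(\mathcal M^{(0)})^{-1/2}$ gives
\[
\langle v,\mathcal M_s^{-1}v\rangle=\sum_i\frac{|x_i+cy_i|^2}{1+c\mu_i},\qquad-1<\mu_i<1 .
\]
The even part of the $i$th term is
\[
|x_i|^2+|y_i-\mu_ix_i|^2\,\frac{c^2}{1-\mu_i^2c^2},
\]
which is convex and nondecreasing in $c^2$.
Since $D(\rho\|\rho')$ equals its even part, the claim follows.

Now $\eta(q)$ is the average of $H(U|TE)$ over error patterns and flags, and the flags are independent given the error pattern.
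We apply Jensen's inequality in one position after another.
This replaces each overlap by its conditional root mean square without increasing the average.
By monotonicity we may then lower the overlap to $\lambda$ where $e=0$, and to $0$ where $e=1$.
This proves Eq.~(\ref{eq:compare}).

\subsection{Reduction to a table of linear bounds}\label{app:lines}
We describe the estimator for $\alpha=z$.
The other two are obtained by permuting $x,y,z$ cyclically.
When $N_A=1$ we always take
\[
V=\sqrt w,\qquad w:=(1+W_z)/2,\qquad Z=\sigma_z\otimes1,
\]
which satisfies Eq.~(\ref{eq:estimator}), so only $Y$ has to be specified.

For $N_A=N_B=1$, take $Y=\lambda(W_x+W_y)/2$.
Then $O_z=\lambda(W_x+W_y)-\lambda^2w$, and Eq.~(\ref{eq:main}) holds with equality.
For two photons, $A_\alpha=\iota^\dagger(\sigma_\alpha\otimes1)\iota$, where $\iota$ is the inclusion of the symmetric subspace in $\mathbb C^2\otimes\mathbb C^2$.
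Composing with $\iota$ turns estimators for one photon into estimators for two photons, on either side, and preserves Eq.~(\ref{eq:main}).

For the other photon numbers, call an affine function $\beta$ {\it attainable} if some estimators satisfy $S\ge\beta(W/3)$.
The function $0$ is attainable, with $Y=0$.
Convex combinations of attainable functions are attainable, by taking $V=\bigoplus_j\sqrt{p_j}V_j$ and the direct sums of the $Z_j$ and of the $Y_j$.
Suppose that $W/3\le C_{\max}$.
By the minimax theorem, Eq.~(\ref{eq:main}) holds if the maximum of finitely many attainable functions is at least $\ell_\lambda$ on $[-1,C_{\max}]$.

The function $\ell_\lambda$ is increasing, and $\ell_\lambda(1/7)=2\lambda(1-2\lambda)/7\le0$.
So the function $0$ covers $C\le1/7$.
Completing the square in $\lambda$ gives
\[
\ell_\lambda(C)\le\varphi(C):=\frac{2C^2}{1+C}.
\]
Hence it suffices to find an attainable $\beta$ with $\beta(1/7)\ge0$ and $\beta(C_{\max})\ge\varphi(C_{\max})$.
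We shall establish the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
(N_A,N_B)&C_{\max}&\varphi(C_{\max})&\beta(C)\\\hline
(1,3)&1/2&1/3&\frac{14}{15}(C-\frac17)\\
(1,4),(1,5)&5/12&25/102&\frac9{10}(C-\frac17)\\
(1,\ge6)&3/8&9/44&\frac89(C-\frac17)\\
(\ge3,\ge5)&5/12&25/102&\frac12C+\frac1{24}\\
(3,4),(4,4)&5/12&25/102&\sqrt{3/8}\,C\\
(3,3)&1/2&1/3&\frac12C\ \text{and}\ C-\frac16
\end{array}
\]
In the first five rows $\beta(C_{\max})$ equals $1/3$, $69/280$, $13/63$, $1/4$ and $5\sqrt6/48$, each of which is at least $\varphi(C_{\max})$.
In the last row $\varphi(1/3)=1/6$, so $C/2$ covers $[1/7,1/3]$ and $C-1/6$ covers $[1/3,1/2]$.
The fourth row is Eq.~(\ref{eq:DDlarge}).

\subsection{Geometry of the single-click states}\label{app:geometry}
Let $u$ run over the six states $\ket{0_z}$, $\ket{1_z}$ and $(\ket{0_z}+i^j\ket{1_z})/\sqrt2$, $j=0,\dots,3$.
Consider unit vectors $\psi_u$ that are orthogonal within a basis and satisfy
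\[
\langle\psi_u|\psi_{u'}\rangle=\theta\,(\sqrt2\langle u|u'\rangle)^k
\]
between different bases, where $\theta>0$.
Their Gram matrix has the form $1+\theta\mathcal A$.

On the four equatorial states $\mathcal A$ is circulant, and its Fourier modes have the eigenvalues $2\cos[\pi(k-2l)/4]$, $l\in\mathbb Z_4$.
The two $z$ states couple only to the modes $l=0$ and $l=k$ respectively, with amplitude $2$.
If $4\nmid k$, this gives two blocks $\left(\begin{smallmatrix}0&2\\2&2\cos(\pi k/4)\end{smallmatrix}\right)$.
If $4\mid k$, it gives one such block with off-diagonal entry $2\sqrt2$, and an eigenvalue $0$.
It follows that the nonzero eigenvalues of $\sum_uP(\psi_u)$ lie in
\begin{equation}
[\,1-\theta\omega_{k+4},\ 1+\theta\omega_k\,],
\label{eq:spectrum}
\end{equation}
where $\omega_k=4,2\sqrt2,2,\sqrt2,2$ for $k\equiv0,\pm1,\pm2,\pm3,4$ mod $8$.

For $R=\sum_\alpha\Pi_\alpha$ we have $k=N$ and $\theta=2^{-N/2}$.
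Thus $R\le3/2$ for $N\ge3$, and $R\le5/4$ for $N\ge5$.
The equatorial modes alone give
\begin{equation}
\|\Pi_x+\Pi_y\|=1+2^{1-N/2}\max_l\cos\frac{\pi(N-2l)}4 .
\label{eq:equator}
\end{equation}

For $N_A=1$ and $N_B=N$, let $G_\pm$ be the sum over $\alpha$ of the projectors onto $W_\alpha=\pm1$.
Then $W=G_+-G_-$ and $1\otimes R=G_++G_-$.
The vectors making up $G_+$ are $\ket{\bar u}\ket u^{\otimes N}$, where the bar denotes complex conjugation, and those making up $G_-$ are $(\sigma_y\ket u)\ket u^{\otimes N}$.
So Eq.~(\ref{eq:spectrum}) applies with $k=N\mp1$ and $\theta=2^{-(N+1)/2}$.
It gives $G_+\le3/2$ for $N=3$, $G_+\le5/4$ for $N=4,5$, and
\begin{equation}
G_+\le\tfrac98,\qquad G_-^2\ge\tfrac78G_-\qquad(N\ge6).
\label{eq:G}
\end{equation}
Here $N=6,7,8$ are read off from the values of $\omega_k$, and $4\theta\le1/8$ for $N\ge9$.
Since $W\le G_+$, this gives $C_{\max}$ in the first three rows of the table.

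For small $N$ we use explicit models.
Between different bases, $\langle u|u'\rangle^4$ is $1/4$ if one of the bases is $z$, and $-1/4$ otherwise.
Also $\langle u|u'\rangle^3=2\langle u|u'\rangle^4\langle\bar u|\bar u'\rangle$.
We reverse the signs of the two vectors $\ket{b_z}^{\otimes N}$ and compare Gram matrices.
Up to a unitary, this gives
\[
A_\alpha=\begin{cases}
\sigma_\alpha^T\otimes P(t_\alpha)&(N=3),\\
J(t_\alpha,v_\alpha)&(N=4),\\
\sigma_\alpha\otimes P(t_\alpha)&(N=5).
\end{cases}
\]
The $t_\alpha$ are real unit vectors.
For $N=3,4$ they lie in a plane and have mutual overlaps $-1/2$, so that $\sum_\alpha P(t_\alpha)=3/2$ on that plane.
For $N=5$ their mutual overlaps are $-1/4$.
For $N=4$ the $v_\alpha$ are orthonormal and orthogonal to the plane, and the single-click states are $(t_\alpha\pm v_\alpha)/\sqrt2$.

Below we write $P_\alpha:=P(t_\alpha)$ and $t:=t_z$, and $d$ is the unit vector along $t_x-t_y$.

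\subsection{Three photons}
Here $W_\alpha=s_\alpha P_\alpha$, where the commuting signs $s_\alpha=\sigma_\alpha^T\otimes\sigma_\alpha^T$ satisfy $s_xs_ys_z=-1$.
The operators $s_\pm:=(s_x\pm s_y)/2$ anticommute with $Z$.
Take
\[
Y=\mu s_+P(d)-\nu s_-J(t,d),\qquad\mu=\tfrac45,\quad\nu=\tfrac3{10}.
\]
We have $w=(1+s_z)/2$ on $t$ and $w=1/2$ on $d$.
Using $P_x-P_y=-\frac{\sqrt3}2J(t,d)$, we find
\[
O_z=\begin{cases}
(\mu s_x-\mu^2/2)(1-P_z)&(s_z=-1),\\
\frac{2\sqrt6}3\nu(W_x+W_y)-\frac{\nu^2}2(1+P_z)&(s_z=1).
\end{cases}
\]
We must show that $3S\ge(14W-6)/15$.
By symmetry there are two sign patterns to consider.

For $(s_x,s_y,s_z)=(-,-,-)$ we have $W=-3/2$ and $3S=-\frac32(\mu+\mu^2/2)=-1.68>-9/5$.

For $(+,+,-)$ both operators are diagonal in the basis $(d,t)$.
The entries of $W$ are $3/2$ and $-1/2$, and those of $3S$ are
\begin{align*}
\mu-\tfrac12\mu^2+\sqrt6\,\nu-\tfrac74\nu^2&\simeq1.057>1,\\
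-\sqrt6\,\nu-\tfrac54\nu^2&\simeq-0.847>-\tfrac{13}{15}.
\end{align*}
This proves the first row of the table.

\subsection{Four photons}
Conjugate by the unitary that applies $\sigma_\alpha^T$ to Alice's qubit when Bob's state is $v_\alpha$, and does nothing when it is in the plane of the $t_\alpha$.
Then $W_\alpha$ becomes $1\otimes J(t_\alpha,v_\alpha)$, and $Z$ becomes $\sigma_z\otimes[1-2P(v_x)-2P(v_y)]$.
Put
\[
g=\frac{t+v_z}{\sqrt2},\quad h=\frac{v_x+v_y}{\sqrt2},\quad d'=\frac{v_x-v_y}{\sqrt2},
\]
and take
\[
Y=\mu J(d,d')-\nu J(g,h),\qquad\mu=\tfrac35,\quad\nu=\tfrac18 .
\]
This anticommutes with $Z$.
Since $w=1$ on $g$ and $w=1/2$ on $d,d',h$,
\begin{align*}
O_z={}&\mu J(d,d')-\tfrac12\mu^2[P(d)+P(d')]\\
&-\sqrt2\,\nu J(g,h)-\nu^2[P(g)+\tfrac12P(h)].
\end{align*}

The operators $S$ and $W/3$ are the averages of $O_z$ and $W_z$ over all permutations of $x,y,z$.
Under these permutations, Bob's space splits into the invariant vector $(v_x+v_y+v_z)/\sqrt3$ and two copies of the two-dimensional irreducible representation.
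The two copies have the matching bases $(d,t)$ and $(d',t')$, where $t'=(2v_z-v_x-v_y)/\sqrt6$.

On the invariant vector, $W=0$ and
\[
S=-\tfrac{2\sqrt2}3\nu-\tfrac12\nu^2\simeq-0.1257>-\tfrac9{70}=\beta(0).
\]
On the rest, by Schur's lemma, an averaged operator is represented by the mean of its $2\times2$ matrices on $(d,d')$ and on $(t,t')$.
The components of $g$ and $h$ on $(t,t')$ are $(1/\sqrt2,1/\sqrt3)$ and $(0,-1/\sqrt3)$, and $W/3$ is represented by $\sigma_x/\sqrt6$.
Hence $2[S-\beta(W/3)]$ is represented by the symmetric matrix with entries
\begin{align*}
m_{11}&=\tfrac9{35}-\tfrac12(\mu^2+\nu^2)\simeq0.0693,\\
m_{22}&=m_{11}+\tfrac{2\sqrt2}3\nu\simeq0.1872,\\
m_{12}&=\mu+\tfrac{\nu}{\sqrt3}-\tfrac1{\sqrt6}(\nu^2+\tfrac95)\simeq-0.0691 .
\end{align*}
This matrix is positive definite, as required.

\subsection{Five photons}
Here $W_\alpha=s_\alpha P_\alpha$, with $s_\alpha=\sigma_\alpha^T\otimes\sigma_\alpha$ and $s_xs_ys_z=1$.
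Choose the orthonormal basis $(t,h,d)$ in which $t_{x,y}=(-1,\sqrt5,\pm\sqrt{10})/4$, and take
\[
Y=s_+\left[\tfrac14P(h)+\tfrac45P(d)\right]+\tfrac{\sqrt2}4s_-J(h,d).
\]
Since $w=1/2$ on $h$ and $d$, we have $O_z=Y-Y^2/2$.
With $\Delta_z=1-P_z$, this is
\[
O_z=\begin{cases}
(\frac{s_x}4-\frac1{32})P(h)+(\frac{4s_x}5-\frac8{25})P(d)&(s_z=1),\\
\frac25\Delta_z(W_x+W_y)\Delta_z-\frac1{16}\Delta_z&(s_z=-1).
\end{cases}
\]

For the signs $(+,+,+)$ we again average over permutations.
On the invariant vector $(t+\sqrt5h)/\sqrt6$ we have $W/3=1/6$ and $S=\frac56\cdot\frac7{32}>\beta(1/6)=\frac3{140}$.
On its complement $W/3=5/12$, and
\[
S=\tfrac12\left(\tfrac16\cdot\tfrac7{32}+\tfrac{12}{25}\right)\simeq0.258>\tfrac{69}{280}.
\]

For the signs $(-,-,+)$ we have
\[
O_x=\tfrac25\left[P(t_z+\tfrac14t_x)-P(t_y+\tfrac14t_x)\right]-\tfrac1{16}(1-P_x),
\]
and $O_y$ is its image under $d\to-d$.
In the basis $(t,h,d)$, therefore,
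\begin{align*}
3S&=\frac1{128}\begin{pmatrix}65&15\sqrt5\\15\sqrt5&-95\end{pmatrix}\oplus\Big(-\frac{19}{64}-\frac{28}{25}\Big),\\
W&=\frac18\begin{pmatrix}7&\sqrt5\\\sqrt5&-5\end{pmatrix}\oplus\Big(-\frac54\Big).
\end{align*}
It follows that
\[
3S-\tfrac9{10}W+\tfrac{27}{70}\simeq\begin{pmatrix}0.106&0.010\\0.010&0.206\end{pmatrix}\oplus0.094
\]
is positive.
This completes the second row of the table.

\subsection{Six or more photons}\label{app:six}
Put $B_z:=\Delta_zW\Delta_z=\Delta_z(W_x+W_y)\Delta_z$, which anticommutes with $Z$, and take $Y=\frac49B_z$.
Since $w=1/2$ on the range of $\Delta_z$,
\begin{equation}
O_z=\tfrac49B_z-\tfrac8{81}B_z^2 .
\label{eq:Olarge}
\end{equation}
We need three elementary bounds,
\begin{gather*}
\|\Pi_z(W_x+W_y)\Pi_z\|\le\epsilon,\qquad\|\Pi_z(\Pi_x+\Pi_y)\Pi_z\|\le\gamma,\\
\|\Pi_x+\Pi_y\|\le\kappa .
\end{gather*}
On the range of $\Pi_z$, the operators $A_x$ and $A_y$ have zero diagonal entries, and off-diagonal entries of modulus $2^{-N}[1-(-1)^N]$.
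The operator $\Pi_x+\Pi_y$ has diagonal entries $2^{2-N}$.
Its off-diagonal entries have the same value if $4\mid N$, and vanish otherwise.
Together with Eq.~(\ref{eq:equator}), this allows
\[
(\epsilon,\gamma,\kappa)=\begin{cases}
(0,\frac1{16},\frac54)&(N=6),\\
(\frac1{32},\frac1{32},\frac98)&(N\ge7).
\end{cases}
\]

For the linear term, $RW+WR=2G_+^2-2G_-^2$ and Eq.~(\ref{eq:G}) give
\begin{align*}
\sum_\alpha B_\alpha&=3W-RW-WR+\sum_\alpha\Pi_\alpha W\Pi_\alpha\\
&\ge4W-\tfrac94G_++\tfrac74G_--\epsilon R\\
&=2W-(\tfrac14+\epsilon)R .
\end{align*}

For the quadratic term, write $W_x+W_y=\Theta(W_x\oplus W_y)\Theta^\dagger$ with the row operator $\Theta=(\Pi_x,\Pi_y)$.
Since $\Theta\Theta^\dagger=\Pi_x+\Pi_y$ has norm at most $\kappa$, we get $(W_x+W_y)^2\le\kappa(\Pi_x+\Pi_y)$.
Thus $B_z^2\le\kappa\Delta_zR\Delta_z$, and
\begin{align*}
\sum_\alpha B_\alpha^2&\le\kappa\Big(3R-2R^2+\sum_\alpha\Pi_\alpha R\Pi_\alpha\Big)\\
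&\le\kappa\left[(4+\gamma)R-2R^2\right].
\end{align*}

Inserting both bounds in Eq.~(\ref{eq:Olarge}) gives
\[
S\ge\frac89\Big[\frac W3-(b_1R-b_2R^2)\Big],
\]
where $b_1=\frac1{24}+\frac\epsilon6+\frac{\kappa(4+\gamma)}{27}$ and $b_2=\frac{2\kappa}{27}$.
The expression in parentheses is at most $b_1^2/(4b_2)$.
For $N=6$ we have $(b_1,b_2)=(\frac{397}{1728},\frac5{54})$, and this bound is less than $0.1426$.
For $N\ge7$ we have $(b_1,b_2)=(\frac{55}{256},\frac1{12})$, and it is less than $0.1385$.
Both numbers are less than $1/7$.
This proves the third row of the table, and hence Eq.~(\ref{eq:main}) for $N_A=1$.

\subsection{Three or four photons on both sides}\label{app:both}
Let $N_B=4$ and $N_A\ge3$, and use the estimator (\ref{eq:coin}).
Here $\Pi'_\alpha=P(t_\alpha)+P(v_\alpha)$, so that $\frac32-R'=\frac12\sum_\alpha P(v_\alpha)$.
Equation~(\ref{eq:DD}) and $R\le3/2$ give
\[
6S\ge\sum_\alpha\Pi_\alpha\otimes\left[P(t_\alpha)+\tfrac32P(v_\alpha)\right]\ge\sqrt{\tfrac32}\,W .
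\]
The second step holds term by term, because $P(t_\alpha)+\frac32P(v_\alpha)\ge\pm\sqrt{3/2}\,J(t_\alpha,v_\alpha)$.
The middle expression is at most $3/2$, so $W\le\sqrt{3/2}<5/4$.
This proves the fifth row of the table.

Finally let $N_A=N_B=3$.
Then $W_\alpha=s_\alpha\Gamma_\alpha$, where $\Gamma_\alpha=P_\alpha\otimes P_\alpha$, $s_\alpha=\sigma_\alpha\otimes\sigma_\alpha^T$ and $s_xs_ys_z=1$.
Since $R=R'=3/2$, Eq.~(\ref{eq:DD}) gives
\[
\sum_\alpha\Delta_\alpha\otimes\Delta'_\alpha=\Gamma,\qquad W\le\Gamma\le\tfrac32 .
\]
So we may take $C_{\max}=1/2$, and $C/2$ is attainable.

To attain $C-1/6$, we build the estimator as a direct sum over the click patterns $dd$, $tt$ and $\{td,dt\}$.
On $dd$ we keep Eq.~(\ref{eq:coin}).
On $tt$ we take $V=(1+s_z)/2$ and $Y=s_+/10$, and $Z$ is Alice's $\sigma_z$.
On $\{td,dt\}$ we take $V=1/\sqrt2$, $Z$ is the $\sigma_z$ of the party with the single click, and $Y=(1-s_z)\tau/10$, where $\tau$ exchanges the two planes.
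This $Y$ anticommutes with $Z$, because the two parties' $\sigma_z$ have opposite values when $s_z=-1$.
With $\Lambda_z$ the projector onto the span of $td$ and $dt$, we obtain
\[
O_z=\tfrac12\Delta_z\otimes\Delta_z'+\begin{cases}
(\frac{s_x}5-\frac1{100})\Gamma_z&(s_z=1),\\
(\frac\tau5-\frac1{50})\Lambda_z&(s_z=-1).
\end{cases}
\]

We must show that $3S-W+\frac12\ge0$.
For the signs $(+,+,+)$ this operator is $\frac12-\frac{31}{100}\Gamma$, which is positive.
For $(-,-,+)$ it is
\[
\tfrac12-\tfrac{71}{100}\Gamma_z+\tfrac32(\Gamma_x+\Gamma_y)+\left(\tfrac\tau5-\tfrac1{50}\right)(\Lambda_x+\Lambda_y).
\]
It commutes with $\tau$ and with the reflection $d\to-d$ of both planes, so $td\pm dt$ are eigenvectors.
On $td-dt$ all $\Gamma_\alpha$ vanish and $\Lambda_\alpha=1$, so the eigenvalue is $\frac12-\frac{11}{25}>0$.
On $td+dt$ the only negative term, $\Gamma_z$, vanishes.
On the span of $tt$ and $dd$,
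\[
\Gamma_x+\Gamma_y=\frac18\begin{pmatrix}1&3\\3&9\end{pmatrix},\quad
\Lambda_x+\Lambda_y=\frac34\begin{pmatrix}1&-1\\-1&1\end{pmatrix},
\]
and the operator equals
\[
\frac1{400}\begin{pmatrix}45&171\\171&929\end{pmatrix}.
\]
This is positive definite, since $45\cdot929>171^2$.
The table is thus established, and the proof of Eq.~(\ref{eq:main}) is complete.

\end{document}
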